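# A short proof that elementary moves connect lattice simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Pournin and Rakotonarivo proved that the $d$-dimensional lattice polytopes in $[0,k]^d$ with $d+1$ or $d+2$ vertices are connected by insertions and deletions of single vertices. We give a short, self-contained proof. It rests on one observation: if an edge of a simplex is a diagonal of a parallelogram, then one of the other two corners of the parallelogram can be inserted in the simplex. The proof needs no induction on the dimension, works in every prism, and bounds the diameter of the graph by $6d+12$.

## 1. Introduction

Throughout, $d\ge 2$. A finite set of points is in *convex position* if none of them is a convex combination of the others, that is, if it is the vertex set of a polytope. Following [1], two $d$-dimensional polytopes in $\mathbb R^d$ differ by an *elementary move* if the vertex set of one is the vertex set of the other plus one point.

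For $X\subseteq\mathbb R^d$, let $G(X)$ be the following graph. Its nodes are the $d$-dimensional polytopes with $d+1$ or $d+2$ vertices, all of them in $X$. Its edges are the elementary moves. The main result of David, Pournin and Rakotonarivo is this.

**Theorem A** ([1, Theorem 1.2]). *For all integers $d\ge2$ and $k\ge1$, the graph $G(\{0,1,\dots,k\}^d)$ is connected.*

This theorem underlies a Markov chain that samples lattice polytopes in a cube uniformly [2, 3].

**The previous proof.** The only proof I know is the one in [1, Sections 3 and 4]. Its main difficulty is to find a lattice point of the cube that can be inserted in a given simplex, a step the authors call "surprisingly involved". They take a face of largest dimension in which the simplex meets a facet of its bounding box, and optimize a linear function that is constant on this face and on the opposite face. This leads to three cases, each with its own lemma. They then treat $d=2$ separately, and finish by an induction on $d$ that uses the induction hypothesis twice. They state no bound on the diameter of the graph.

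**What is new.** We replace the insertion analysis by the parallelogram observation (Lemma 2), and we replace the planar case and the induction by one explicit path. At no extra cost, this proves a stronger statement.

**Theorem B.** *Let $X=Y\times H$, where $Y\subseteq\mathbb R^{d-1}$ and $H\subseteq\mathbb R$ are any sets such that $X$ affinely spans $\mathbb R^d$. Then $G(X)$ is connected. Any two simplices are at distance at most $6d+10$ in $G(X)$, and its diameter is at most $6d+12$.*

Theorem A is the case $H=\{0,\dots,k\}$, $Y=H^{d-1}$.

**What is borrowed.** Lemma 1 is the usual Radon argument, and is a barycentric form of the insertion criterion in [1, Lemma 2.1]. Step 3 uses the Steinitz exchange argument; exchanges within a set in convex position also appear in [1, Lemma 2.4]. The idea of making a facet horizontal and then moving the opposite vertex horizontally is from [1] as well. We prove everything we use, assuming only linear algebra.

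## 2. Two lemmas

We identify a polytope with its vertex set, so a *simplex* is a set $S$ of $d+1$ affinely independent points. Every $x\in\mathbb R^d$ has unique *barycentric coordinates* $\lambda_w(x)$, $w\in S$, defined by
$$x=\sum_{w\in S}\lambda_w(x)\,w,\qquad \sum_{w\in S}\lambda_w(x)=1 .$$
They are affine functions of $x$.

Call a point $x\notin S$ *insertable* if $S\cup\{x\}$ is in convex position. If moreover $\lambda_z(x)\ne0$, then $S'=(S\setminus\{z\})\cup\{x\}$ is again a simplex, and we say that *$x$ can replace $z$*. We call the passage from $S$ to $S'$ an *exchange*. When $S\cup\{x\}\subseteq X$, it gives the path $S,\ S\cup\{x\},\ S'$ of length two in $G(X)$.

**Lemma 1.** *A point with at least two positive barycentric coordinates and at least one negative one is insertable.*

*Proof.* Such a point $x$ is not in $S$. Up to a nonzero factor, the only nontrivial affine dependence on $S\cup\{x\}$ is $\sum_w\lambda_w(x)\,w-x=0$. It has at least two coefficients of each sign. If one of the points were a convex combination of the others, there would be a dependence with exactly one negative coefficient. ∎

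**Lemma 2 (parallelogram lemma).** *Let $u,v$ be distinct vertices of a simplex $S$. Let $x+y=u+v$, where $x$ and $y$ are not on the line $uv$. Then one of $x,y$ can replace a vertex of $S$ other than $u$ and $v$.*

*Proof.* Since $x+y=u+v$, we have
$$\lambda_w(x)+\lambda_w(y)=\begin{cases}1&\text{if } w\in\{u,v\},\\ 0&\text{otherwise.}\end{cases}\tag{$*$}$$
As $x$ is not on the line $uv$, some vertex $z\notin\{u,v\}$ has $\lambda_z(x)\neq0$. Swapping the names of $x$ and $y$ if necessary, we may assume $\lambda_z(x)>0>\lambda_z(y)$. It suffices to show that $x$ or $y$ is insertable, since that point can then replace $z$.

Suppose $y$ is not insertable. By Lemma 1, it has only one positive coordinate, say $\lambda_w(y)$. The coordinates of $y$ sum to $1$ and $\lambda_z(y)<0$, so $\lambda_w(y)>1$. Hence $\lambda_w(x)<0$ by $(*)$. One of $u,v$, say $u$, differs from $w$. Then $\lambda_u(y)\le0$, so $\lambda_u(x)>0$ by $(*)$. Thus $x$ has positive coordinates at $u$ and $z$, and a negative one at $w$. By Lemma 1, $x$ is insertable. ∎

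## 3. Proof of Theorem B

Write points of $X$ as $w=(\bar w,w_d)$, with $\bar w\in Y$ and *height* $w_d\in H$. Two distinct points $u,v$ form a *vertical pair* if $\bar u=\bar v$. Fix two distinct heights $a,b\in H$, and let $S\subseteq X$ be a simplex. All the points used below lie in $X$, because $X$ is a product.

**Step 1. After at most one exchange, $S$ contains a vertical pair.**

Choose $u,v\in S$ of different heights. If $\bar u=\bar v$, there is nothing to do. Otherwise, apply Lemma 2 to
$$x=(\bar u,v_d),\qquad y=(\bar v,u_d),$$
which are the other two corners of a rectangle with diagonal $uv$. The new simplex contains the vertical pair $u,x$ or the vertical pair $v,y$.

**Step 2. After at most $d+1$ more exchanges, $S$ has $d$ vertices at height $a$ and one at height $b$.**

Suppose a simplex contains a vertical pair $u,v$ and a third vertex $w$. Any other point on the vertical line through $w$ equals $w+t(u-v)$ for some $t\neq0$. Its barycentric coordinates at $w,u,v$ are $1,t,-t$. By Lemma 1, *it can replace any one of $w,u,v$.*

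We apply this rule as follows, starting from the vertical pair $u,v$ given by Step 1. We skip any exchange that would replace a point by itself.

1. Replace each of the $d-1$ vertices $w\ne u,v$ in turn by $(\bar w,a)$.
2. Choose one of these vertices $(\bar w,a)$, which is possible since $d\ge2$. Replace $u$ by $(\bar w,b)$.
3. Using the new vertical pair $(\bar w,a),(\bar w,b)$, replace $v$ by $(\bar v,a)$.

**Step 3. Joining two simplices.**

Let $S,T\subseteq X$ be simplices. By Steps 1 and 2, at most $d+2$ exchanges turn $S$ into a simplex $A\cup\{p\}$, with $A$ at height $a$ and $p$ at height $b$. With the roles of $a$ and $b$ reversed, at most $d+2$ exchanges turn $T$ into a simplex $B\cup\{q\}$, with $B$ at height $b$ and $q$ at height $a$. Choose $p'\in B$ and $q'\in A$, and consider the four simplices
$$A\cup\{p\},\qquad A\cup\{p'\},\qquad B\cup\{q'\},\qquad B\cup\{q\}.$$

Let $U,V$ be consecutive in this list. Their union is $A\cup\{p,p'\}$, $A\cup B$ or $B\cup\{q,q'\}$. In each case it consists of an affinely independent set at height $a$ and another at height $b$. It is therefore in convex position, because a convex combination that lies at one of these two heights can use only points of that height.

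It follows that $|V\setminus U|$ exchanges turn $U$ into $V$. Indeed, any $x\in V\setminus U$ is insertable in $U$. Since $V$ is affinely independent, $x$ is not in the affine hull of $U\cap V$. So, with respect to $U$, it has a nonzero barycentric coordinate at some $z\in U\setminus V$. Replace $z$ by $x$ and repeat; we never leave the original set $U\cup V$.

The list is thus traversed in at most $1+(d-1)+1$ exchanges. In total, $S$ and $T$ are joined by at most $2(d+2)+(d+1)=3d+5$ exchanges, that is, by at most $6d+10$ moves.

Finally, a node of $G(X)$ with $d+2$ vertices has $d+1$ affinely independent vertices, so it is adjacent to a simplex. Hence $G(X)$ is connected, with diameter at most $6d+12$. This proves Theorem B, and with it Theorem A. ∎

## 4. Consequences and remarks

**Corollary.** *Let $X$ be as in Theorem B. Two $d$-dimensional polytopes with $n$ and $m$ vertices, all in $X$, are joined by at most $n+m+4d+8$ elementary moves through polytopes with vertices in $X$.*

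*Proof.* In each polytope, keep $d+1$ affinely independent vertices and delete the others one at a time. Then join the two simplices by Theorem B. This takes at most $(n-d-1)+(m-d-1)+6d+10$ moves. ∎

Taking $X=\{0,\dots,k\}^d$, $\mathbb Z^d$ and $\mathbb R^d$ shows at once that the graphs called $\Lambda(d,k)$, $\Lambda(d)$ and $\Gamma(d)$ in [1] are connected. For $X=\mathbb R^d$, the slightly better bound $n+m+4d$ is proved in [1, Section 2].

**The linear order of the diameter is optimal.** Suppose $(d,k)\ne(2,1)$. The simplex $\{0,e_1,\dots,e_d\}$ and its image under $x\mapsto(k,\dots,k)-x$ share no vertex, since the coordinate sums are at most $1$ in the first and at least $dk-1\ge2$ in the second. A move changes the vertex set by one point, so
$$2d+2\ \le\ \operatorname{diam}G(\{0,\dots,k\}^d)\ \le\ 6d+12 .$$

**Other containers.** In [1, Section 7] the authors ask for which lattice polytopes $P$ the $d$-dimensional lattice polytopes contained in $P$ are connected by elementary moves. The corollary gives a partial answer: this holds for every lattice prism $P=Q\times[0,k]$. Some hypothesis on $P$ is needed. For example, $P=\operatorname{conv}\{0,2e_1,\dots,2e_d\}$ contains other lattice simplices, but no move inside $P$ can be applied to $P$ itself.
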